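\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bs}{\mathbf s}
\newcommand{\bh}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf A short proof of semiconcavity for degenerate elliptic
integro-differential equations in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the semiconcavity theorems of C.~Mou for fully
nonlinear equations and Bellman equations with L\'evy-It\^o operators. The
thresholds on the coercivity constant are unchanged and no assumption is added.
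The only results quoted are Alexandrov's theorem and Jensen's lemma.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq:G}
G(x,u,Du,D^2u,I[x,u])=0\quad\text{in }\R^n,
\end{equation}
whose nonlocal term is the L\'evy-It\^o operator
\[
I[x,u]=\int_{\R^n}\big[u(x+j(x,\xi))-u(x)
-\one_{B_1}(\xi)\,Du(x)\cdot j(x,\xi)\big]\,\mu(d\xi).
\]
The jumps $j$ will be measured against a positive, locally bounded Borel
function $\rho$ on $\R^n\setminus\{0\}$, which tends to $0$ at the origin and is
bounded away from $0$ outside each neighborhood of the origin. The Borel measure
$\mu$ satisfies
\begin{equation}\label{eq:mu}
\mu(\{0\})=0,\qquad \int_{\R^n}\rho^2\,d\mu<+\infty.
\end{equation}
In particular $\int_{|\xi|\ge\delta}(1+\rho)\,d\mu<+\infty$ for every
$\delta>0$. Throughout, $G(x,r,p,X,l)$ is continuous, $G-\gamma r$ is
nondecreasing in $r$ for a constant $\gamma>0$, and
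\begin{equation}\label{eq:ell}
G\text{ is nonincreasing in the symmetric matrix }X\text{ and in }l\in\R.
\end{equation}
Alongside \eqref{eq:G} we treat the Bellman equation
\begin{equation}\label{eq:B}
\sup_{\alpha\in\mathcal A}\big\{-\Tr(\sigma_\alpha\sigma_\alpha^TD^2u)
-I_\alpha[x,u]+b_\alpha\cdot Du+c_\alpha u+f_\alpha\big\}=0
\quad\text{in }\R^n.
\end{equation}
Its coefficients are functions of $x$, with $\sigma_\alpha(x)\in\R^{n\times m}$
and $c_\alpha(x)\ge\gamma>0$, and $I_\alpha$ is the operator $I$ with jumps
$j_\alpha$.

When the equation has some nondegenerate ellipticity, a large regularity theory
is available; see for instance \cite{BCCI,CS,RTW}. Without it, semiconcavity was
obtained for time dependent Bellman equations by probabilistic methods in
\cite{F,J}. Mou \cite[Theorems 4.1 and 4.2]{M} proved analytically that bounded
Lipschitz viscosity solutions of \eqref{eq:G} and \eqref{eq:B} are semiconcave,
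under structure conditions, once $\gamma$ exceeds an explicit threshold. That
proof, the only one we know of these theorems, triples the variables as in
Ishii and Lions \cite{IL} and Ishii \cite{I}. It rests on a nonlocal
Jensen-Ishii lemma for three functions, for which the reader is referred to the
proof of the two-function lemma of Jakobsen and Karlsen \cite[Theorem 4.9]{JK}.
It then estimates the resulting integrals explicitly.

We keep the tripling, and we keep the test function and penalization of
\cite{M}, in terms of which the hypotheses are stated. The rest is simplified in
three ways.
\begin{enumerate}
\item The theory of \cite{JK} is not needed. At the points produced by a
sup-convolution, the solution is touched \emph{globally} by paraboloids of one
fixed opening. This makes the small jumps negligible, uniformly in $\alpha$,
before any limit is taken.
\item The test function is \emph{convex}. Hence the remaining jumps are bounded
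at once by a single L\'evy-It\^o operator on $\R^{3n}$ applied to it.
\item The test function is \emph{homogeneous} under an anisotropic dilation.
Hence Taylor's formula on one compact set replaces the computation of
\cite[Lemma 4.2]{M}.
\end{enumerate}

Section \ref{sec:max} uses the first two observations to prove one maximum
principle for both equations. The sup-convolution argument there is the
classical one from the appendix of \cite{CIL}; we only retain one more
inequality from it. Sup-convolutions also underlie the nonlocal lemmas of
\cite{BI,JK}. Operators on a product space that move all points by the same
noise are used systematically, for two points, in \cite{DFKN}.

Section \ref{sec:semi} contains the two semiconcavity theorems. It also supplies
a step that is absent from the arXiv version of \cite{M}, whose numbering we
quote. There the matrix inequality is obtained with an extra factor
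$1+\epsilon_0$, while the structure condition on $G$ requires it without that
factor. Lemma \ref{le:slack} shows that such an error is harmless. That lemma is
not used for \eqref{eq:B}.

\section{Notation and Definitions}

Open balls are denoted by $B_\delta(x)$, with $B_\delta=B_\delta(0)$, and
$\mathbb S^n$ is the space of symmetric matrices. We write $[g]_{0,1}$ for the
Lipschitz constant of $g$ on $\R^n$, and $[g]_{1,\beta}$ for the
$\beta$-H\"older seminorm of $Dg$. The letter $C$ stands for constants that may
change from line to line. For $1<\theta\le2$, a function $g$ is
$\theta$-semiconcave with constant $L$ if
\[
g(x)+g(y)-2g\big(\tfrac{x+y}2\big)\le L|x-y|^\theta
\quad\text{for all }x,y\in\R^n,
\]
and $\theta$-semiconvex if $-g$ is $\theta$-semiconcave.

Points of $\R^{3n}$ are written $\bx=(x,y,z)=(x_1,x_2,x_3)$. For a function $g$
on $\R^n$ we put
\[
Sg(\bx)=g(x)+g(y)-2g(z),
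\]
and we let $\vec g(\bx)$ be the column with blocks $g(x),g(y),g(z)$. The
operator in which the three points jump together is
\[
\mathcal I[\bx,\psi]=\int_{\R^n}\big[\psi(\bx+\vec\jmath\,(\bx,\xi))-\psi(\bx)
-\one_{B_1}(\xi)\,D\psi(\bx)\cdot\vec\jmath\,(\bx,\xi)\big]\,\mu(d\xi).
\]
It is denoted by $\mathcal I_\alpha$ when the jumps are $j_\alpha$.

Both of our equations have the form
\begin{equation}\label{eq:fam}
\sup_{\alpha\in\mathcal A}G_\alpha(x,u,Du,D^2u,I_\alpha[x,u])=0
\quad\text{in }\R^n.
\end{equation}
For \eqref{eq:G} the set $\mathcal A$ has one element and we drop the index. Let
$I_\alpha^{1,\delta}[x,p,v]$ and $I_\alpha^{2,\delta}[x,p,v]$ be the
$\mu$-integrals of
\[
v(x+j_\alpha(x,\xi))-v(x)-\one_{B_1}(\xi)\,p\cdot j_\alpha(x,\xi)
\]
over $\{|\xi|<\delta\}$ and $\{|\xi|\ge\delta\}$ respectively.

\begin{definition}\label{de:visc}
A bounded continuous function $u$ is a viscosity solution of \eqref{eq:fam} if,
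for all $\varphi\in C^2(\R^n)$, $x\in\R^n$ and $\delta>0$, the quantity
\[
\sup_{\alpha\in\mathcal A}G_\alpha\big(x,u(x),D\varphi(x),D^2\varphi(x),
I_\alpha^{1,\delta}[x,D\varphi(x),\varphi]
+I_\alpha^{2,\delta}[x,D\varphi(x),u]\big)
\]
is nonpositive when $x$ maximizes $u-\varphi$ over $B_\delta(x)$, and
nonnegative when $x$ minimizes $u-\varphi$ over $B_\delta(x)$.
\end{definition}

Solutions in the sense of \cite{M} have this property. We use it only for
quadratic $\varphi$ and small $\delta$.

Finally, Alexandrov's theorem and Jensen's lemma
\cite[Theorem A.2 and Lemma A.3]{CIL} together give the following fact.

\medskip
\noindent$(AJ)$ \emph{Let $g:\R^N\to\R$ have a strict local maximum at $0$, and
let $g+C|\cdot|^2$ be convex for some $C$. Then there are points $s^k\to0$ at
which $g$ has a second order Taylor expansion, with $Dg(s^k)\to0$ and
$D^2g(s^k)\le0$.}

\section{A maximum principle for three points}\label{sec:max}

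We begin with a lemma that involves no equation. The important point is that the
second bound in \eqref{eq:par} is global, with $\lambda$ independent of $k$.

\begin{lemma}\label{le:par}
Let $u_1,u_2,u_3$ be Lipschitz on $\R^n$ and let $U(\by)=\sum_iu_i(y_i)$.
Suppose that $U-\psi$ has a local maximum at $\bx$, and that $\psi$ is $C^2$
near $\bx$. Then for every $\epsilon>0$ there are $\lambda>0$ and sequences
\[
(x_i^k,p_i^k,X_i^k)\to(x_i,D_{x_i}\psi(\bx),X_i)
\quad\text{in }\R^n\times\R^n\times\mathbb S^n,\qquad i=1,2,3,
\]
such that $\diag(X_1,X_2,X_3)\le D^2\psi(\bx)+\epsilon I$, $X_i^k\le\lambda I$,
and
\begin{equation}\label{eq:par}
u_i(x_i^k+h)-u_i(x_i^k)-p_i^k\cdot h\le
\begin{cases}
\frac12X_i^kh\cdot h&\text{for $|h|$ small, depending on $k$},\\[2pt]
\frac\lambda2|h|^2&\text{for all }h\in\R^n.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
After translating and subtracting affine functions, we may assume that $\bx=0$,
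$U(0)=0$ and $D\psi(0)=0$. Put $Q=D^2\psi(0)+\frac\epsilon3I$ and choose $r>0$
such that $U(\by)\le\frac12Q\by\cdot\by$ for $|\by|\le2r$. Let
\[
v_i(s)=\max_{y\in\R^n}\big\{u_i(y)-\tfrac\lambda2|y-s|^2\big\},\qquad
V(\bs)=\sum_iv_i(s_i)=\max_{\by}\big\{U(\by)-\tfrac\lambda2|\by-\bs|^2\big\}.
\]
Then $V+\frac\lambda2|\cdot|^2$ is convex, $V(0)\ge0$, and every maximizer
satisfies $|\by-\bs|\le2[U]_{0,1}/\lambda$. By Young's inequality,
\[
Q\by\cdot\by\le\big(Q+\tfrac\epsilon3I\big)\bs\cdot\bs
+\big(\|Q\|+\tfrac3\epsilon\|Q\|^2\big)|\by-\bs|^2.
\]
We can therefore fix $\lambda\ge\|D^2\psi(0)\|+\epsilon+1$ so large that
$V(\bs)\le\frac12(Q+\frac\epsilon3I)\bs\cdot\bs$ for $|\bs|\le r$. Thus
$V(\bs)-\frac12(D^2\psi(0)+\epsilon I)\bs\cdot\bs$ has a strict local maximum at
$0$. By $(AJ)$ there are $\bs^k\to0$ with $DV(\bs^k)\to0$ and
\[
-\lambda I\le D^2V(\bs^k)=\diag\big(D^2v_i(s_i^k)\big)\le D^2\psi(0)+\epsilon I.
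\]
Set $p_i^k=Dv_i(s_i^k)$ and $X_i^k=D^2v_i(s_i^k)+\frac1kI\le\lambda I$, and pass
to a subsequence along which the $X_i^k$ converge.

Let $x_i^k$ be a maximizer in the definition of $v_i(s_i^k)$. The function
$u_i(x_i^k)-\frac\lambda2|x_i^k-\cdot|^2$ touches $v_i$ from below at $s_i^k$,
so $p_i^k=\lambda(x_i^k-s_i^k)$. Hence $x_i^k\to0$. Using $x_i^k+h$ as a
competitor, first for $v_i(s_i^k+h)$ and then for $v_i(s_i^k)$, we find
\[
u_i(x_i^k+h)-u_i(x_i^k)\le
\min\big\{v_i(s_i^k+h)-v_i(s_i^k),\ p_i^k\cdot h+\tfrac\lambda2|h|^2\big\}.
\]
Together with the Taylor expansion of $v_i$ at $s_i^k$, this gives
\eqref{eq:par}.
\end{proof}

We now apply this to \eqref{eq:fam}, under the following condition on the jumps.

\medskip
\noindent$(H2)$ For all $x,y,\xi$, we have $|j(0,\xi)|\le\rho(\xi)$ and
$|j(x,\xi)-j(y,\xi)|\le\rho(\xi)|x-y|$.
\medskip

\noindent Given $u$, $\psi$, a point $\bx$, matrices $X,Y,Z\in\mathbb S^n$ and
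numbers $l_x,l_y,l_z$, we abbreviate
\begin{align*}
\Gamma_\alpha={}&2G_\alpha\big(z,u(z),-\tfrac12D_z\psi(\bx),\tfrac12Z,l_z\big)\\
&-G_\alpha\big(x,u(x),D_x\psi(\bx),X,l_x\big)
-G_\alpha\big(y,u(y),D_y\psi(\bx),Y,l_y\big).
\end{align*}

\begin{lemma}\label{le:max}
Suppose that the $G_\alpha$ satisfy \eqref{eq:ell} and are uniformly
equicontinuous on bounded sets, and that every $j_\alpha$ satisfies $(H2)$. Let
$u$ be a Lipschitz viscosity solution of \eqref{eq:fam}, and let
$\psi:\R^{3n}\to\R$ be convex with at most quadratic growth. Suppose that
$Su-\psi$ has a global maximum at $\bx$, and that $\psi$ is $C^2$ near $\bx$.
Then for every $\epsilon>0$ there are $\alpha$, $X,Y,Z$ and $l_x,l_y,l_z$ such
that
\[
\Gamma_\alpha\ge-\epsilon,\qquad
\diag(X,Y,-Z)\le D^2\psi(\bx)+\epsilon I,\qquad
l_x+l_y-2l_z\le\mathcal I_\alpha[\bx,\psi]+\epsilon.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:par} to $u_i=w_iu$, where $(w_1,w_2,w_3)=(1,1,-2)$. Since
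$|j_\alpha(x,\xi)|\le(1+|x|)\rho(\xi)$, by \eqref{eq:mu} we can fix
$\delta\in(0,1)$ such that
\[
\frac\lambda2\int_{|\xi|<\delta}|j_\alpha(x_i^k,\xi)|^2\,\mu(d\xi)
\le\frac\epsilon3\quad\text{for all }i,k,\alpha.
\]
Fix $i,k$ and define $q(x_i^k+h)=p_i^k\cdot h+\frac12X_i^kh\cdot h$. By the
first bound in \eqref{eq:par}, $x_i^k$ maximizes $u_i-q$ over $B_\tau(x_i^k)$
for some $\tau\in(0,\delta)$. Moreover,
\[
I_\alpha^{1,\tau}[x_i^k,p_i^k,q]+I_\alpha^{2,\tau}[x_i^k,p_i^k,u_i]
\le l_{i\alpha}^k:=\frac\epsilon3+I_\alpha^{2,\delta}[x_i^k,p_i^k,u_i].
\]
Indeed, for $|\xi|<\delta$ both integrands on the left are at most
$\frac\lambda2|j_\alpha(x_i^k,\xi)|^2$, by $X_i^k\le\lambda I$ and the second
bound in \eqref{eq:par}. Definition \ref{de:visc} with $\varphi=q/w_i$, together
with \eqref{eq:ell}, now gives
\begin{equation}\label{eq:three}
w_i\sup_{\alpha\in\mathcal A}G_\alpha\Big(x_i^k,u(x_i^k),\frac{p_i^k}{w_i},
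\frac{X_i^k}{w_i},\frac{l_{i\alpha}^k}{w_i}\Big)\le0,\qquad i=1,2,3.
\end{equation}

For $(x,p)$ in a bounded set, the integrand of $I_\alpha^{2,\delta}[x,p,u_i]$
and its Lipschitz constant in $(x,p)$ are at most $C(1+\rho)$. This function is
integrable on $\{|\xi|\ge\delta\}$. So the $l_{i\alpha}^k$ are bounded and
converge, uniformly in $\alpha$, to
\[
l_{i\alpha}=\frac\epsilon3+I_\alpha^{2,\delta}[x_i,D_{x_i}\psi(\bx),u_i].
\]
By equicontinuity we may let $k\to\infty$ in \eqref{eq:three}. In the limit,
choose $\alpha$ that attains the supremum for $i=3$ up to $\epsilon/2$. Adding
the three inequalities gives $\Gamma_\alpha\ge-\epsilon$, with
$(X,Y,-Z)=(X_1,X_2,X_3)$ and
$(l_x,l_y,-2l_z)=(l_{1\alpha},l_{2\alpha},l_{3\alpha})$. Finally,
\[
l_x+l_y-2l_z=\epsilon+\int_{|\xi|\ge\delta}
\big[Su(\bx+\vec\jmath_\alpha)-Su(\bx)
-\one_{B_1}D\psi(\bx)\cdot\vec\jmath_\alpha\big]\,d\mu
\le\epsilon+\mathcal I_\alpha[\bx,\psi].
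\]
Here we first replaced $Su$ by $\psi$, using the maximality of $\bx$. We then
added the integral over $\{|\xi|<\delta\}$, which is nonnegative because $\psi$
is convex.
\end{proof}

\section{Semiconcavity}\label{sec:semi}

For $1<\theta\le2$ (denoted by $\bar\theta$ in \cite{M}) and $L,\eta>0$, we take
from now on
\[
\phi(\bx)=\big(|x-y|^{2\theta}+|x+y-2z|^2\big)^{1/2},\qquad
\psi(\bx)=L\phi(\bx)+\eta|x|^2.
\]
The function $\phi$ is convex, being the Euclidean norm of a pair of nonnegative
convex functions. It grows at most quadratically, vanishes only where $x=y=z$,
and is $C^2$ elsewhere. Where $\phi>0$, define $A=A(\bx)\in\mathbb S^{3n}$ by
\[
A\bh\cdot\bh=\frac1{\phi(\bx)}\Big(\theta(2\theta-1)|x-y|^{2\theta-2}|h_1-h_2|^2
+|h_1+h_2-2h_3|^2\Big).
\]
Since $D^2\phi\le D^2(\phi^2)/(2\phi)\le A$, we have
\begin{equation}\label{eq:hess}
D^2\psi\le H:=LA+2\eta\diag(I,0,0).
\end{equation}

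We consider \eqref{eq:G} first. In the present notation the assumptions of
\cite{M} read as follows.

\medskip
\noindent$(\bar H1)$ To each bounded Lipschitz function $u$ correspond constants
$\theta\in(1,2]$, $\Lambda\ge0$ and $C_3,C_4>0$ such that
\begin{equation}\label{eq:H1}
\Gamma\le-\gamma Su(\bx)+\Lambda(l_x+l_y-2l_z)+C_3(1+L)\phi(\bx)
+C_4\eta(1+|x|^2)
\end{equation}
whenever $L,\eta>0$, $\phi(\bx)>0$, $l_x,l_y,l_z\in\R$ and
$\diag(X,Y,-Z)\le H$.

\medskip
\noindent$(\bar H2)$ The jumps satisfy $(H2)$ and, for all $x,y,\xi$,
\[
\big|j(x,\xi)+j(y,\xi)-2j\big(\tfrac{x+y}2,\xi\big)\big|\le\rho(\xi)|x-y|^\theta.
\]

\noindent We use $(\bar H1)$ only for the solution $u$ itself. We will also use
the identity
\begin{equation}\label{eq:mid}
Sg(\bx)=\Big[g(x)+g(y)-2g\big(\tfrac{x+y}2\big)\Big]
+2\Big[g\big(\tfrac{x+y}2\big)-g(z)\Big],
\end{equation}
whose last term has norm at most $[g]_{0,1}\phi(\bx)$.

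\begin{lemma}\label{le:scale}
Suppose that $(\bar H2)$ holds. Then there is $C_0=C_0(n,\theta,\rho,\mu)$ such
that
\[
M_2:=\sup_{\phi(\bx)>0}\frac{\mathcal I[\bx,\phi]}{\phi(\bx)}\le C_0,
\]
and $\mathcal I[\bx,\psi]\le L\,\mathcal I[\bx,\phi]+C_0\eta(1+|x|^2)$ wherever
$\phi(\bx)>0$.
\end{lemma}

\begin{proof}
The function $P(a,e)=(|a|^{2\theta}+|e|^2)^{1/2}$ on $\R^{2n}$ is $C^2$ near the
compact set $\{P=1\}$ and grows at most quadratically. So, if $P(\zeta)=1$,
\[
|DP(\zeta)|\le C,\qquad|P(\zeta+h)-P(\zeta)-DP(\zeta)\cdot h|\le C|h|^2
\quad\text{for all }h\in\R^{2n}.
\]
Given $\xi$ and $t=\phi(\bx)>0$, write $j=j(\cdot,\xi)$ and set
\[
\zeta=\Big(\frac{x-y}{t^{1/\theta}},\frac{x+y-2z}t\Big),\qquad
h=\Big(\frac{j(x)-j(y)}{t^{1/\theta}},\frac{Sj(\bx)}t\Big).
\]
Then $P(\zeta)=1$ and $\phi(\bx+s\vec\jmath\,)=tP(\zeta+sh)$ for all $s\in\R$.
Also $|h|\le3\rho(\xi)$, by $(\bar H2)$ and \eqref{eq:mid}. The integrand of
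$\mathcal I[\bx,\phi]$ is therefore bounded in absolute value by $Ct$ times the
integrable function $\rho^2+\one_{B_1^c}\rho$. The term $\eta|x|^2$ contributes
the integrand $\eta(|j(x)|^2+2\one_{B_1^c}\,x\cdot j(x))$, which is bounded by
$C\eta(1+|x|^2)$ times the same function.
\end{proof}

The next lemma reduces both theorems to an inequality at a maximum point. Note
that $Su(\bx)>0$ implies $\phi(\bx)>0$, so that $\psi$ is $C^2$ near $\bx$.

\begin{lemma}\label{le:pen}
Let $u$ be bounded and continuous, let $\kappa<\gamma$ and $K>0$, and take
$L=K/(\gamma-\kappa)$. Suppose that, with $C$ independent of $\eta$ and $\bx$,
\begin{equation}\label{eq:goal}
\gamma Su(\bx)\le(\kappa L+K)\phi(\bx)+C\eta(1+|x|^2)
\end{equation}
at every global maximum point $\bx$ of $Su-\psi$ at which $Su(\bx)>0$. Then
$Su\le L\phi$ in $\R^{3n}$. In particular, $u$ is $\theta$-semiconcave with
constant $L$.
\end{lemma}

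\begin{proof}
Since $\psi\to+\infty$ at infinity, $Su-\psi$ attains its maximum $m_\eta$ at
some point $\bx_\eta$. As $\eta\downarrow0$, $m_\eta$ increases to
$m_0=\sup(Su-L\phi)<+\infty$. Hence
$\frac\eta2|x_\eta|^2\le m_{\eta/2}-m_\eta\to0$. If $m_0>0$, then
\eqref{eq:goal} applies for small $\eta$. Since $\kappa L+K=\gamma L$, it gives
$\gamma m_\eta\le C\eta(1+|x_\eta|^2)\to0$, a contradiction. For the last
assertion take $z=\frac{x+y}2$.
\end{proof}

It remains to absorb the error $\epsilon I$ of Lemma \ref{le:max}. If $G$ is
Lipschitz in the matrix variable, it is enough to shift $X,Y,-Z$ by
$-\epsilon I$. When $G$ is only continuous, we use a convexity property that
$(\bar H1)$ forces on it.

\begin{lemma}\label{le:slack}
Suppose that $(\bar H1)$ holds, and let $u$ be bounded and Lipschitz.

(a) For all $z,p\in\R^n$, the function $G(z,u(z),p,X,l)+\Lambda l$ is
independent of $l$ and convex in $X$.

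(b) Fix $L,\eta>0$ and $\bx$ with $\phi(\bx)>0$. If $0<\epsilon<1$ and
$\diag(X,Y,-Z)\le H+\epsilon I$, then \eqref{eq:H1} holds with $C\epsilon$ added
to its right side. Here $C$ is independent of $\epsilon,X,Y,Z,l_x,l_y,l_z$.
\end{lemma}

\begin{proof}
(a) Fix a unit vector $\nu$. For $0<t<1$ put $s=t^{3/2-2\theta}\ge t^{-1/2}$,
and define $x,y,L,\eta$ by
\[
x-y=t\nu,\qquad x+y-2z=p/s,\qquad L=s\phi(\bx),\qquad\eta=t.
\]
As $t\to0$, we have $x,y\to z$ and $L\phi=t^{3/2}+|p|^2/s\to0$. The three
gradients
\[
D_x\psi=p+\theta t^{1/2}\nu+2tx,\qquad D_y\psi=p-\theta t^{1/2}\nu,\qquad
-\tfrac12D_z\psi=p
\]
tend to $p$, while
$H\bh\cdot\bh\ge t^{-1/2}(|h_1-h_2|^2+|h_1+h_2-2h_3|^2)$. This last form vanishes
only on the subspace $\{h_1=h_2=h_3\}$. If $Z-X-Y$ is positive definite, then
$\diag(X,Y,-Z)$ is negative definite on that subspace. By compactness of the
unit sphere, $\diag(X,Y,-Z)\le H$ for small $t$. Let $t\to0$ in \eqref{eq:H1},
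and then let $Z\downarrow X+Y$. For $g(X,l)=G(z,u(z),p,X,l)+\Lambda l$ we obtain
\[
2g\big(\tfrac{X+Y}2,l_z\big)\le g(X,l_x)+g(Y,l_y)
\quad\text{for all }X,Y,l_x,l_y,l_z.
\]
Taking $X=Y$ and $l_x=l_y$ shows that $g$ does not depend on $l$. It is
continuous and midpoint convex in $X$, hence convex.

(b) By (a), the numbers $l_x,l_y,l_z$ cancel from \eqref{eq:H1}, which takes the
form $F(Z)\le T(X,Y)$. Here $F(Z)=2G(z,u(z),-\frac12D_z\psi,\frac12Z,0)$, and
$T$ collects the remaining terms. Both $F$ and $T$ are convex and nonincreasing.
Let $R=\|H\|+2$, so that $X,Y,-Z\le(R-1)I$, and set
\[
X'=\frac{X-\epsilon I}{1+\epsilon},\qquad
Y'=\frac{Y-\epsilon I}{1+\epsilon},\qquad
Z'=Z+\epsilon RI\ge\frac{Z+\epsilon I}{1+\epsilon}.
\]
Then $\diag(X',Y',-Z')\le H/(1+\epsilon)\le H$, so $F(Z')\le T(X',Y')$. Since
$(1+\epsilon)Z=Z'+\epsilon(Z-RI)$ and $Z-RI\ge-2RI$, convexity and monotonicity
give
\[
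(1+\epsilon)F(Z)\le F(Z')+\epsilon F(-2RI),\qquad
(1+\epsilon)T(X',Y')\le T(X,Y)+\epsilon T(-I,-I).
\]
Thus $F(Z)\le(1+\epsilon)^{-2}T(X,Y)+C\epsilon$. As $T(X,Y)$ is bounded below by
the constant $T(RI,RI)$, it follows that $F(Z)\le T(X,Y)+C\epsilon$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{M}}]\label{th:G}
Suppose that $G$ and $\mu$ are as in Section 1, and that $(\bar H1)$ and
$(\bar H2)$ hold. Let $u$ be a bounded Lipschitz viscosity solution of
\eqref{eq:G}. If $\gamma>\Lambda M_2+C_3$, then $u$ is $\theta$-semiconcave in
$\R^n$, with constant $C_3/(\gamma-\Lambda M_2-C_3)$.
\end{theorem}

\begin{proof}
Let $\bx$ be a global maximum point of $Su-\psi$ with $Su(\bx)>0$. Combine Lemma
\ref{le:max}, \eqref{eq:hess} and Lemma \ref{le:slack}(b), and let
$\epsilon\to0$. This gives
\[
\gamma Su(\bx)\le\Lambda\,\mathcal I[\bx,\psi]+C_3(1+L)\phi(\bx)
+C_4\eta(1+|x|^2).
\]
By Lemma \ref{le:scale}, \eqref{eq:goal} holds with $\kappa=\Lambda M_2+C_3$ and
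$K=C_3$. Lemma \ref{le:pen} finishes the proof.
\end{proof}

We turn to the Bellman equation. Its threshold is
\[
N_2:=\sup_{\phi(\bx)>0}\ \sup_{\alpha\in\mathcal A}\ \frac1{\phi(\bx)}
\Big\{\Tr(\vec\sigma_\alpha^{\,T}A\vec\sigma_\alpha)-\vec b_\alpha\cdot D\phi
+\mathcal I_\alpha[\bx,\phi]\Big\}.
\]
This is the constant $N_2$ of \cite{M}. Indeed, with the Frobenius norm on
matrices,
\begin{equation}\label{eq:loc}
\begin{aligned}
\phi\,\Tr(\vec\sigma^{\,T}A\vec\sigma)
&=\theta(2\theta-1)|x-y|^{2\theta-2}|\sigma(x)-\sigma(y)|^2+|S\sigma|^2,\\
\phi\;\vec b\cdot D\phi
&=\theta|x-y|^{2\theta-2}(x-y)\cdot(b(x)-b(y))+(x+y-2z)\cdot Sb.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 4.2]{M}}]\label{th:B}
Let $1<\theta\le2$. Suppose that \eqref{eq:mu} holds, that
$c_\alpha\ge\gamma>0$, and that every $j_\alpha$ satisfies $(\bar H2)$. Suppose
that
\[
|g(0)|+[g]_{0,1}+[g]_{1,\theta-1},\qquad g=\sigma_\alpha,\ b_\alpha,\ c_\alpha,
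\]
are bounded uniformly in $\alpha$, and that the $f_\alpha$ are Lipschitz and
$\theta$-semiconvex with constants independent of $\alpha$. Then $N_2<+\infty$.
If $\gamma>N_2$, every bounded Lipschitz viscosity solution $u$ of \eqref{eq:B}
is $\theta$-semiconcave in $\R^n$.
\end{theorem}

\begin{proof}
All constants in this proof are independent of $\alpha,\bx,L,\eta,\epsilon$. By
\eqref{eq:mid} and Taylor's formula,
\[
|S\sigma_\alpha|+|Sb_\alpha|+|Sc_\alpha|\le C\phi,\qquad Sf_\alpha\ge-C\phi.
\]
So both right sides in \eqref{eq:loc} are at most $C\phi^2$ in absolute value.
With Lemma \ref{le:scale}, this shows that $N_2<+\infty$.

As in \cite{M}, we expand
\[
S(c_\alpha u)=c_\alpha(z)Su+u(z)Sc_\alpha
+\sum_{i=1,2}\big(c_\alpha(x_i)-c_\alpha(z)\big)\big(u(x_i)-u(z)\big).
\]
Each term of the sum is at most $C\min\{|x_i-z|^2,|x_i-z|\}$ in absolute value.
This is at most $C\phi$, because $|x_i-z|\le\max\{\phi^{1/\theta},\phi\}$ and
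$\theta\le2$. Hence there is $K>0$ such that
\begin{equation}\label{eq:zero}
S(c_\alpha u+f_\alpha)\ge\gamma Su-K\phi\quad\text{wherever }Su>0.
\end{equation}

Let $\bx$ be a global maximum point of $Su-\psi$ with $Su(\bx)>0$. The functions
\[
G_\alpha(x,r,p,X,l)=-\Tr(\sigma_\alpha(x)\sigma_\alpha^T(x)X)-l
+b_\alpha(x)\cdot p+c_\alpha(x)r+f_\alpha(x)
\]
satisfy \eqref{eq:ell} and are Lipschitz on bounded sets, uniformly in $\alpha$.
So Lemma \ref{le:max} applies. Using \eqref{eq:hess}, \eqref{eq:zero}, Lemma
\ref{le:scale} and the linear growth of $\sigma_\alpha$ and $b_\alpha$, we obtain
\begin{align*}
-\epsilon\le\Gamma_\alpha
&=\Tr\big(\vec\sigma_\alpha^{\,T}\diag(X,Y,-Z)\,\vec\sigma_\alpha\big)
-\vec b_\alpha\cdot D\psi+(l_x+l_y-2l_z)-S(c_\alpha u+f_\alpha)\\
&\le LN_2\phi+C\eta(1+|x|^2)+C\epsilon(1+|\bx|^2)-\gamma Su+K\phi.
\end{align*}
Letting $\epsilon\to0$ gives \eqref{eq:goal} with $\kappa=N_2$. By Lemma
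\ref{le:pen}, $u$ is $\theta$-semiconcave with constant $K/(\gamma-N_2)$.
\end{proof}

\end{document}
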